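\documentclass[reqno,11pt]{amsart}
\usepackage[top=4cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\f}{\mathrm{1f}}
\newcommand{\ap}{\mathrm{app}}

\begin{document}
\title[A short proof of the zero electron mass limit]{A short proof of the zero electron mass limit in a hydrodynamic model for charge-carrier transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Donatelli and Marcati on the zero electron mass limit of a full Navier-Stokes-Poisson system with ill prepared periodic data. Their statement needs two corrections, and we show by examples that both are necessary. The oscillations contribute a source to the limiting temperature equation, and the rate $O(\e)$ in $H^s$ requires the gradient part of the initial velocity to lie in $H^{s+2}$. With these corrections we obtain every conclusion of the theorem, under weaker assumptions on the incompressible data. The proof uses an explicit corrector and an energy inequality with constant weights, which gives existence and the convergence rate together.
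\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model}
We study the limit $m_e\to0$ in the model of Anile and Pennisi \cite{AP} for electrons of effective mass $m_e$ in a semiconductor. When the other physical constants are set to one, it reads
\begin{align*}
&n_t+\dv(nu)=0,\qquad \Delta V=n-1,\\
&m_e n(u_t+u\cdot\nabla u+u)+\nabla(n\Theta)=\dv(n\Theta\,\St(u))+n\nabla V,\\
&\Theta_t+u\cdot\nabla\Theta+\tfrac23\Theta\dv u=\frac{5}{6m_en}\dv(n\Theta\nabla\Theta)-\tfrac23\Theta\,\St(u):\nabla u\\
&\hspace{6cm}+\tfrac{m_e}{3}|u|^2+\tfrac{m_e}{2}(\Theta_0-\Theta).
\end{align*}
The unknowns are the density $n$, the velocity $u$, the temperature $\Theta$ and the potential $V$. The lattice temperature $\Theta_0$ is given, and $\St(u)=\nabla u+(\nabla u)^T-\frac23\dv u\,\mathbb I$.

The zero electron mass limit was treated in \cite{ACJP} for well prepared data without viscosity, and in \cite{DFN} for viscous flows in unbounded domains. In the scaling below it is a quasineutral limit. The oscillations produced in such limits by ill prepared data were described by Grenier \cite{G} and Masmoudi \cite{M}. Ju, Li and Li \cite{JLL} studied the convergence rate for heat conducting flows with constant transport coefficients. The present model was considered by Chen, Donatelli and Marcati \cite{CDM}, and our aim is a simple proof of their main theorem. All comparisons with \cite{CDM} refer to its arXiv version.

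\subsection{Scaled system}
As in \cite{CDM}, put $m_e=\e^2$, $n=n^\e=1+\e\sigma^\e$, $u=u^\e$, $\Theta=\e^2T^\e$, $\Theta_0=\e^2T_0$ and $V=\e\psi^\e$. With
\[
\Hh(T,u)=\tfrac13|u|^2-\tfrac23T\,\St(u):\nabla u,
\]
the equations become
\begin{equation}\label{S}\tag{$S_\e$}
\begin{aligned}
&\sigma^\e_t+\frac1\e\dv u^\e+\dv(\sigma^\e u^\e)=0,\qquad \Delta\psi^\e=\sigma^\e,\\
&u^\e_t-\frac1\e\nabla\psi^\e+u^\e\cdot\nabla u^\e+u^\e+\frac{\nabla(n^\e T^\e)}{n^\e}=\frac{\dv(n^\e T^\e\St(u^\e))}{n^\e},\\
&T^\e_t+u^\e\cdot\nabla T^\e+\tfrac23T^\e\dv u^\e=\frac{5\dv(n^\e T^\e\nabla T^\e)}{6n^\e}+\Hh(T^\e,u^\e)+\tfrac{\e^2}{2}(T_0-T^\e).
\end{aligned}
\end{equation}
We work on $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ and write $Q=\nabla\Delta^{-1}\dv$, $P=I-Q$. The initial data are
\begin{equation}\label{IC}
(\sigma^\e,u^\e,T^\e)|_{t=0}=(\Delta\psi_\I,\ v_\I+Qu_\I,\ T_\I)+\e(\sigma^E_\I,u^E_\I,T^E_\I),
\end{equation}
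where $\dv v_\I=0$ and $\int\sigma^E_\I=0$. The last triple may depend on $\e$.

The limit is described by a velocity $v$, a temperature $T$ and a complex gradient field $a=\nabla q+i\nabla\phi$. They solve
\begin{equation}\label{lim}
\begin{aligned}
&v_t+v\cdot\nabla v+\nabla\Pi+\nabla T-\dv(T\St(v))+v=0,\qquad \dv v=0,\\
&2a_t+Q\big\{v\cdot\nabla a+a\cdot\nabla v+v\dv a-\dv(T\St(a))\big\}+a=0,\\
&T_t+v\cdot\nabla T=\tfrac56\dv(T\nabla T)+\Hh(T,v)+\tfrac12\big[\Hh(T,\nabla q)+\Hh(T,\nabla\phi)\big],
\end{aligned}
\end{equation}
with
\begin{equation}\label{limIC}
(v,T,a)|_{t=0}=(v_\I,\ T_\I,\ Qu_\I+i\nabla\psi_\I).
\end{equation}
The leading order oscillation is given by
\begin{equation}\label{osc}
u_\f+i\nabla\psi_\f=e^{-it/\e}a,\qquad \sigma_\f=\Delta\psi_\f .
\end{equation}
For a given $\tau>0$ let
\[
Y^r=L^2(0,\tau;H^{r+1})\cap H^1(0,\tau;H^{r-1})\subset C([0,\tau];H^r).
\]
An \emph{$H^m$ solution} of \eqref{lim} on $[0,\tau]$ is one with $v,T,a\in Y^m$ and $T>0$. For solutions of \eqref{S} we always require $n^\e$ and $T^\e$ to have positive lower bounds.

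\subsection{Main result}

\begin{thm}\label{MT}
Let $s>\frac d2+1$, $1\le\kappa\le2$ and $m=s+\kappa$. Suppose that $T_0\in H^{s-1}$, that $v_\I,T_\I,Qu_\I,\nabla\psi_\I\in H^m$ with $T_\I\ge T_{\rm L}>0$, and that
\begin{equation}\label{hyp}
\|\sigma^E_\I\|_{H^{s-1}}+\|\e\sigma^E_\I\|_{H^s}+\|u^E_\I\|_{H^s}+\|T^E_\I\|_{H^s}\le C_0 .
\end{equation}
Then \eqref{lim}, \eqref{limIC} has a unique $H^m$ solution on a maximal interval $[0,\tau^*)$. For every $\tau<\tau^*$ there are $\e_0,C>0$ with the following property. If $0<\e\le\e_0$, then \eqref{S}, \eqref{IC} has exactly one solution with
\begin{equation}\label{class}
\sigma^\e\in L^\infty(0,\tau;H^s),\qquad u^\e,T^\e\in L^\infty(0,\tau;H^s)\cap L^2(0,\tau;H^{s+1}).
\end{equation}
This solution is classical, and
\begin{gather}
\begin{split}
\sup_{0\le t\le\tau}\big[&\|\e(\sigma^\e-\sigma_\f)\|_{H^s}+\|u^\e-v-u_\f\|_{H^s}\\
&+\|T^\e-T\|_{H^s}+\|\nabla\psi^\e-\nabla\psi_\f\|_{H^s}\big]\le C\e^{\kappa/2},
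\end{split}\label{rate1}\\
\|u^\e-v-u_\f\|_{L^2(0,\tau;H^{s+1})}+\|T^\e-T\|_{L^2(0,\tau;H^{s+1})}\le C\e^{\kappa/2}.\label{rate2}
\end{gather}
\end{thm}

For $\kappa=2$ these are the conclusions of \cite[Theorem 1.1]{CDM}, with the same norms, rate and range of $s$. We need $v_\I,T_\I$ in $H^{s+2}$, where \cite{CDM} has $H^{s+3}$. That theorem is false exactly as printed, and we have made two corrections to it.
\begin{enumerate}
\item The square bracket in \eqref{lim} is missing in \cite{CDM}. Without it $T^\e$ need not converge to $T$, even for analytic data (Proposition \ref{ex}(i)).
\item The statement in \cite{CDM} assumes only $Qu_\I\in H^{s+1}$, although Lemma 2.1 there uses $H^{s+3}$. The rate $\e$ requires $H^{s+2}$ (Proposition \ref{ex}(ii)). For $Qu_\I\in H^{s+1}$, the case $\kappa=1$ still gives existence, uniqueness and the rate $\e^{1/2}$.
\end{enumerate}
We have also fixed misprints in the oscillation equations, namely the sign of $v\dv a$ and an inconsistent damping coefficient. The first term of \eqref{hyp} is implicit in \cite{CDM}: it is the asserted estimate for $\nabla\psi^\e$ at $t=0$.

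The proof in \cite{CDM} writes out the full error system, symmetrizes it with weights depending on $\e$ and on the solution, and estimates the singular term separately. Three observations let us avoid this work.
\begin{itemize}
\item If $\sigma$ is measured in $H^{s-1}$ and $u$ in $H^s$, the singular terms cancel exactly. In the equations for $u^\e$ and $T^\e$, every density gradient carries a factor $\e$ and is absorbed by the diffusion as a source. No symmetrizer is needed.
\item The second order oscillation has five Fourier modes in the fast time, and they are given by a formula.
\item Once truncated at frequency $\e^{-1/2}$, the approximate solution lies in every large Galerkin space. The error estimate then constructs the solution on all of $[0,\tau]$, without a local existence or continuation theorem for \eqref{S}.
\end{itemize}
The general tools are known. Averaging along the oscillation group with a truncated corrector is Schochet's method \cite{Sch}, and the group for this problem appears in \cite{G,M}. That averaging can make a partially dissipative system fully parabolic is known from \cite{D,JL}. Our error norm is essentially that of \cite{CDM}.

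Section 2 solves the limiting system and Section 3 builds the approximate solution. The error is estimated in Section 4, and Theorem \ref{MT} is deduced in Section 5. The appendix contains the two examples and is not used in the proof.

\section{Limiting system}

\subsection{Averaged equation}
Let $\Lambda$ be the Fourier multiplier $\lambda(k)=\max(1,|k|)$. On $H^r$ we use $\langle f,g\rangle_r=\int\Lambda^rf\cdot\Lambda^rg$ and its norm $\|\cdot\|_r$. We denote by $J_N$ the projection on the frequencies $|k|\le N$. For $r>\frac d2$ we have $H^r\subset L^\infty$ and
\[
\|fg\|_r\le C(\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}).
\]
Hence $H^r$ is an algebra for $r>\frac d2$, and $Y^r$ is an algebra for $r>\frac d2+1$.

We write the unknown as $U=(\sigma,y)$, where $y=(u,\theta)$ consists of velocity and temperature, $\int\sigma=0$ and $\psi=\Delta^{-1}\sigma$. Subscripts $\sigma,y,u,\theta$ denote components. Let $X^r$ be the Hilbert space of such $U$ with scalar product $(\cdot,\cdot)_r$ and norm
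\[
|U|_r^2=\|\sigma\|_{r-1}^2+\|y\|_r^2=\|\nabla\psi\|_r^2+\|u\|_r^2+\|\theta\|_r^2 .
\]
By contrast, $U\in H^r$ or $U\in Y^r$ means that every component lies in that space. System \eqref{S} is
\begin{equation}\label{abs}
\partial_tU+\e^{-1}LU=F(U)+G_\e(U),\qquad LU=(\dv u,-\nabla\psi,0),
\end{equation}
where
\begin{gather*}
F(U)=\begin{pmatrix}-\dv(\sigma u)\\ \dv(\theta\St(u))-u\cdot\nabla u-\nabla\theta-u\\ \frac56\dv(\theta\nabla\theta)-u\cdot\nabla\theta-\frac23\theta\dv u+\Hh(\theta,u)\end{pmatrix},\\
G_\e(U)=\frac{\e\theta}{1+\e\sigma}\begin{pmatrix}0\\ (\St(u)-\mathbb I)\nabla\sigma\\ \frac56\nabla\theta\cdot\nabla\sigma\end{pmatrix}+\frac{\e^2}2\begin{pmatrix}0\\0\\T_0-\theta\end{pmatrix}.
\end{gather*}
We use two ways of writing $F$:
\begin{gather}
F(U)=p_0(\sigma,y,\nabla y)+\dv p_1(\sigma,y,\nabla y),\label{F1}\\
F_y(U)=\theta\A y+p(y,\nabla y),\qquad \A y=\big(\Delta u+\tfrac13\nabla\dv u,\ \tfrac56\Delta\theta\big).\label{F2}
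\end{gather}
Here $p_0,p_1,p$ are polynomial maps.

The operator $L$ annihilates $Pu$ and $\theta$, and multiplies $Qu+i\nabla\psi$ by $i$. So $e^{\alpha L}$ fixes $Pu$ and $\theta$, and multiplies $Qu+i\nabla\psi$ by $e^{i\alpha}$. It is a $2\pi$-periodic group of isometries of every $X^r$. Define
\[
\bar F(W)=\frac1{2\pi}\int_0^{2\pi}e^{\alpha L}F(e^{-\alpha L}W)\,d\alpha .
\]
Let $v,T,a\in Y^m$, with $\dv v=0$ and $a=\nabla q+i\nabla\phi$. Set $W=(\Delta\phi,v+\nabla q,T)$ and
\begin{equation}\label{U0}
U^0(\alpha,t)=e^{-\alpha L}W(t)=\big(\operatorname{Im}(e^{-i\alpha}\dv a),\ v+\operatorname{Re}(e^{-i\alpha}a),\ T\big).
\end{equation}
Thus $U^0(t/\e,t)=(\sigma_\f,v+u_\f,T)$. For functions of $(\alpha,t)$, the derivative $\partial_t$ is always taken at fixed $\alpha$. Since $T$ does not depend on $\alpha$, we can write
\begin{equation}\label{fgh}
F(U^0)-\partial_tU^0=\sum_{|j|\le2}(f_j,g_j,h_j)e^{ij\alpha}.
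\end{equation}
The coefficients of index $j$ and $-j$ are conjugate, and $\int f_j=0$.

\begin{lem}\label{equiv}
System \eqref{lim} and the equation $\partial_tW=\bar F(W)$ are both equivalent to
\begin{equation}\label{solv}
Pg_0=0,\qquad h_0=0,\qquad \dv g_j=ijf_j\quad(j=\pm1).
\end{equation}
\end{lem}

\begin{proof}
Apply $e^{\alpha L}$ to \eqref{fgh} and average in $\alpha$. The left side gives $\bar F(W)-\partial_tW$. On the right, the parts $Pu$, $\theta$ and $Qu+i\nabla\psi$ of the average are $Pg_0$, $h_0$ and $\nabla\Delta^{-1}(\dv g_{-1}+if_{-1})$. So $\partial_tW=\bar F(W)$ is equivalent to \eqref{solv}. Next, inserting \eqref{U0} in $F$ gives
\begin{align*}
g_0&=-v_t-v\cdot\nabla v-\tfrac14\nabla|a|^2-\nabla T+\dv(T\St(v))-v,\\
h_0&=-T_t-v\cdot\nabla T+\tfrac56\dv(T\nabla T)+\Hh(T,v)+\tfrac12[\Hh(T,\nabla q)+\Hh(T,\nabla\phi)],\\
2g_{-1}&=-a_t-v\cdot\nabla a-a\cdot\nabla v+\dv(T\St(a))-a,\\
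2if_{-1}&=-\dv(a_t+v\dv a).
\end{align*}
With these expressions \eqref{solv} is \eqref{lim}.
\end{proof}

\subsection{Existence for the limiting system}
The energy estimates of this paper rest on two standard linear inequalities. We include the proof of the commutator bound, which is of Kato-Ponce type \cite{KP}.

\begin{prop}
If $r>\frac d2$, then
\begin{equation}\label{tr}
|\langle\dv(fu),f\rangle_r|\le C\|u\|_{r+1}\|f\|_r^2 .
\end{equation}
If $\nu>\frac d2+1$, $0\le r\le\nu$, $\|\theta\|_\nu\le M$ and $\theta\ge c_0>0$, then
\begin{equation}\label{ga}
\langle\theta\A z,z\rangle_r\le-\frac{c_0}2\|z\|_{r+1}^2+C(M,c_0)\|z\|_r^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\nu>\frac d2+1$ and $0\le r\le\nu$. For $k,l\in\mathbb Z^d$,
\[
|\lambda(k+l)^r-\lambda(l)^r|\le C\big(\lambda(k)\lambda(l)^{r-1}+\lambda(k)^\nu\lambda(l)^{r-\nu}\big).
\]
For $|k|\le|l|/2$ this follows from the mean value theorem. Otherwise $\lambda(l)\le2\lambda(k)$, and the left side is at most $C\lambda(k)^r$. Since $\lambda^{1-\nu}\in\ell^2$, the inclusion $\ell^1*\ell^2\subset\ell^2$ yields
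\begin{equation}\label{com}
\|[\Lambda^r,b]g\|_0\le C\|b\|_\nu\|g\|_{r-1}.
\end{equation}
Taking $\nu=r+1$, we get \eqref{tr} from
\[
\langle\dv(fu),f\rangle_r=\langle f\dv u,f\rangle_r+\int([\Lambda^r,u]\cdot\nabla f)\Lambda^rf-\frac12\int\dv u\,|\Lambda^rf|^2 .
\]
For \eqref{ga}, put $w=\Lambda^rz$. One integration by parts and \eqref{com} give
\[
\langle\theta\A z,z\rangle_r=\int\theta\A w\cdot w+\int[\Lambda^r,\theta]\A z\cdot w\le-\tfrac56c_0\|\nabla z\|_r^2+CM\|z\|_{r+1}\|z\|_r .
\]
Now use $\|z\|_{r+1}^2\le\|\nabla z\|_r^2+\|z\|_r^2$ and Young's inequality.
\end{proof}

\begin{lem}\label{exist}
Under the hypotheses of Theorem \ref{MT}, problem \eqref{lim}, \eqref{limIC} has an $H^m$ solution on some interval $[0,\tau]$.
\end{lem}

\begin{proof}
Let $W_\I=(\Delta\psi_\I,v_\I+Qu_\I,T_\I)$. Let $\mathcal O$ be the set of smooth $U$ with $|U|_m\le|W_\I|_m+1$ and $\theta\ge T_{\rm L}/2$. By \eqref{F2}, \eqref{tr} with $r=m-1$ and \eqref{ga} with $r=\nu=m$, there is $c>0$ such that on $\mathcal O$
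\[
(F(U),U)_m\le C-c\|y\|_{m+1}^2,\qquad |F(U)|_{m-1}\le C(1+|U|_{m+1}).
\]
The group $e^{\alpha L}$ preserves $\mathcal O$. For $U=e^{-\alpha L}W$, formula \eqref{U0} shows that the mean of $\|y\|_{m+1}^2$ over $\alpha$ is at least $\frac12|W|_{m+1}^2$. Therefore, on $\mathcal O$,
\[
(\bar F(W),W)_m\le C-\tfrac c2|W|_{m+1}^2,\qquad |\bar F(W)|_{m-1}\le C(1+|W|_{m+1}).
\]

Solve the ordinary differential equation $\partial_tW_N=J_N\bar F(W_N)$, $W_N(0)=J_NW_\I$, with $N$ so large that $J_NT_\I\ge\frac34T_{\rm L}$. While $t\le1$ and $W_N$ stays in $\mathcal O$,
\[
|W_N(t)|_m^2+c\int_0^t|W_N|_{m+1}^2\le|W_\I|_m^2+Ct,\qquad \int_0^t|\partial_tW_N|_{m-1}^2\le C .
\]
By the second bound the temperature moves by at most $C\sqrt t$ in $L^\infty$. So $W_N$ stays in $\mathcal O$ on an interval $[0,\tau]$ independent of $N$. As $s\le m-1$, Ascoli's theorem gives a subsequence converging in $C([0,\tau];X^s)$. By \eqref{F1} the limit solves $\partial_tW=\bar F(W)$. It inherits the bounds above, and Lemma \ref{equiv} finishes the proof.
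\end{proof}

\section{Expansion of the solution of \eqref{S}}

In Sections 3 and 4 we fix an $H^m$ solution of \eqref{lim}, \eqref{limIC} on an arbitrary interval $[0,\tau]$. We take $\e\le1$ and put $\eta=\e^{\kappa/2}\ge\e$. Constants may depend on this solution, on $T_0$ and on $C_0$, but not on $\e$.

\subsection{Second order oscillation}

\begin{lem}\label{corr}
There is a real function $U^1(\alpha,t)=\sum_{|j|\le2}(\sigma_j,u_j,\theta_j)e^{ij\alpha}$, with $\sigma_j,u_j,\theta_j\in Y^{m-2}$ and $\int\sigma_j=0$, such that
\begin{equation}\label{hom}
(\partial_\alpha+L)U^1=F(U^0)-\partial_tU^0 .
\end{equation}
\end{lem}

\begin{proof}
We have to solve
\[
ij\sigma_j+\dv u_j=f_j,\qquad iju_j-\nabla\Delta^{-1}\sigma_j=g_j,\qquad ij\theta_j=h_j .
\]
Substitution and \eqref{solv} show that a solution is
\begin{align*}
\sigma_{\pm1}&=0, & \sigma_j&=\frac{\dv g_j-ijf_j}{j^2-1}\quad(j=0,\pm2),\\
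(u_0,\theta_0)&=(\nabla\Delta^{-1}f_0,0), & (u_j,\theta_j)&=\frac1{ij}\big(g_j+\nabla\Delta^{-1}\sigma_j,\ h_j\big)\quad(j\ne0).
\end{align*}

We check the regularity. Write $U^0=(\sigma^0,y^0)$. The coefficients of $\sigma^0,y^0,\nabla y^0$ lie in the algebra $Y^{m-1}$, so those of $F(U^0)$ lie in $Y^{m-2}$ by \eqref{F1}. Likewise $v_t,T_t,a_t\in Y^{m-2}$ by \eqref{lim}. Hence all $g_j,h_j$ are in $Y^{m-2}$. So are $f_0$ and $f_{\pm2}$, because $\partial_t\sigma^0$ has only the modes $\pm1$.

It remains to show that $\dv g_j\in Y^{m-2}$ for even $j$. For $j=\pm2$ this holds because $g_{-2}=-\frac14a\cdot\nabla a\in Y^{m-1}$. All terms of $g_0$ are in $Y^{m-1}$, except possibly $v_t$ and $\dv(T\St(v))$. For these, $\dv v=0$ gives
\[
\dv v_t=0,\qquad \dv\dv(T\St(v))=2\sum_{k,l}\partial_k(\partial_lT\,\partial_kv_l)\in Y^{m-2}.\qedhere
\]
\end{proof}

\subsection{Approximate solution}
From now on $U^0$, $U^1$ and their derivatives are evaluated at $(t/\e,t)$. With $J=J_{\e^{-1/2}}$, define
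\[
U_\ap=J(U^0+\e U^1),\qquad R=\frac{d}{dt}U_\ap+\e^{-1}LU_\ap-F(U_\ap).
\]

\begin{lem}\label{app}
We have $\sup_{[0,\tau]}|U_\ap|_{s+1}\le C$ and
\begin{equation}\label{appest}
\sup_{[0,\tau]}|U_\ap-U^0|_s+\|U_\ap-U^0\|_{L^2(0,\tau;X^{s+1})}+\|R\|_{L^2(0,\tau;H^{s-1})}\le C\eta .
\end{equation}
\end{lem}

\begin{proof}
For every $r$, the choice of the cutoff gives
\begin{equation}\label{bern}
\|\e Jf\|_r\le\|f\|_{r-2},\qquad \|\e Jf\|_r\le\eta\|f\|_{r+\kappa-2},\qquad \|(I-J)f\|_r\le\eta\|f\|_{r+\kappa}.
\end{equation}
Now $U^0$ is bounded in $L^\infty X^m\cap L^2X^{m+1}$, and $U^1$ in $L^\infty X^{m-2}\cap L^2X^{m-1}$. So the first inequality bounds $|U_\ap|_m$, and hence $|U_\ap|_{s+1}$. The other two give the estimates for $U_\ap-U^0=\e JU^1-(I-J)U^0$.

From $(\partial_\alpha+L)U^0=0$ and \eqref{hom} we obtain
\[
R=\e J\partial_tU^1-(I-J)F(U^0)+\big[F(U^0)-F(U_\ap)\big].
\]
Here $\partial_tU^1$ is bounded in $L^2H^{m-3}$ and $F(U^0)$ in $L^2H^{m-1}$. By \eqref{bern}, the first two terms are $O(\eta)$ in $L^2H^{s-1}$. So is the third, since by \eqref{F1} the map $F:X^{s+1}\to H^{s-1}$ is Lipschitz on bounded sets.
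\end{proof}

\subsection{Equations for the error}
Let $N\ge\e^{-1/2}$, so that $J_NU_\ap=U_\ap$. Let $U^\e_\I$ denote the data \eqref{IC}. On the open subset $\{1+\e\sigma>0\}$ of the finite dimensional space $J_NX^s$, consider the ordinary differential equation
\begin{equation}\label{gal}
\partial_tU_N+\e^{-1}LU_N=J_N\big[F(U_N)+G_\e(U_N)\big],\qquad U_N(0)=J_NU^\e_\I .
\end{equation}
Write $U_N=(\sigma,y)$, $y=(u,\theta)$ and $Z=U_N-U_\ap=(\rho,z)$. Then $J_NZ=Z$, and \eqref{F2} gives
\begin{equation}\label{err}\tag{$S_E$}
\partial_tZ+\e^{-1}LZ=J_N\big[(-\dv(\rho u),\ \theta\A z)+K\big],
\end{equation}
where
\[
K=\big(-\dv(\sigma_\ap z_u),\ z_\theta\A y_\ap+p(y,\nabla y)-p(y_\ap,\nabla y_\ap)\big)+G_\e(U_N)-R .
\]

\section{Uniform estimate for the system \eqref{err} of the error terms}

Put $\E=|Z|_s^2+\|\e\rho\|_s^2$ and $c_0=\frac12\min_{[0,\tau]\times\T^d}T$.

\begin{prop}\label{main}
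There are $\e_0,C>0$ such that, for $\e\le\e_0$ and $N\ge\e^{-1/2}$, the solution of \eqref{gal} exists on $[0,\tau]$, satisfies $1+\e\sigma\ge\frac12$ and $\theta\ge c_0$, and
\begin{equation}\label{final}
\sup_{[0,\tau]}\E+\int_0^\tau\|z\|_{s+1}^2\,dt\le C\eta^2 .
\end{equation}
\end{prop}

\begin{proof}
No constant below depends on $N$. We have $Z(0)=J_N(U^\e_\I-U_\ap(0))$, and $\sigma^0,\sigma_\ap$ are bounded in $H^s$. So \eqref{hyp} and Lemma \ref{app} give $\E(0)\le C\eta^2$, which is less than $\eta$ for small $\e$.

We work on the largest subinterval of $[0,\tau]$, starting at $0$, on which $U_N$ exists and $\E\le\eta$. There
\[
|U_N-U^0|_s\le C\eta^{1/2},\qquad \|\e\sigma\|_s\le C\e+\E^{1/2}.
\]
For small $\e$ it follows that $|U_N|_s\le C$, $\theta\ge c_0$ and $1+\e\sigma\ge\frac12$. The geometric series also gives $\|(1+\e\sigma)^{-1}\|_{s-1}\le C$. Set
\[
D=\E^{1/2}+\e+\|R\|_{s-1}.
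\]

{\bf Step 1.} \emph{The norm $|Z|_s$.} Since $H^{s-1}$ is an algebra, we have
\[
\|G_\e(U_N)\|_{s-1}\le C(\|\e\sigma\|_s+\e^2)\le CD .
\]
Since $\|\sigma_\ap\|_s+\|y_\ap\|_{s+1}\le C$, the first summand of $K$ is at most $C\|z\|_s$ in $H^{s-1}$. Hence $\|K\|_{s-1}\le CD$, and
\[
(K,Z)_s\le\|K\|_{s-1}\big(\|\rho\|_{s-1}+\|z\|_{s+1}\big)\le CD\big(D+\|z\|_{s+1}\big).
\]
Take the scalar product of \eqref{err} with $Z$ in $X^s$. The projection $J_N$ drops out and $(LZ,Z)_s=0$. By \eqref{tr} with $r=s-1$ and \eqref{ga} with $r=\nu=s$,
\begin{equation}\label{st1}
\frac12\frac d{dt}|Z|_s^2+\frac{c_0}2\|z\|_{s+1}^2\le CD\big(D+\|z\|_{s+1}\big).
\end{equation}

{\bf Step 2.} \emph{The norm $\|\e\rho\|_s$.} Multiplied by $\e$, the first equation of \eqref{err} is no longer singular:
\[
\partial_t(\e\rho)=-J_N\big[\dv(\e\rho\,u)+\dv\big((1+\e\sigma_\ap)z_u\big)+\e R_\sigma\big].
\]
By their definitions, $\sigma_\ap$ and $R_\sigma$ contain only frequencies $|k|\le2\e^{-1/2}$. Therefore $\|\e\sigma_\ap\|_{s+1}\le C$ and $\|\e R_\sigma\|_s\le2\|R\|_{s-1}$. Also $\|u\|_{s+1}\le C+\|z\|_{s+1}$ and $\E\le1$. Thus \eqref{tr} with $r=s$ gives
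\begin{equation}\label{st2}
\begin{split}
\frac12\frac d{dt}\|\e\rho\|_s^2&\le C\|u\|_{s+1}\E+C\big(\|z\|_{s+1}+\|R\|_{s-1}\big)\E^{1/2}\\
&\le CD\big(D+\|z\|_{s+1}\big).
\end{split}
\end{equation}

{\bf Step 3.} \emph{Conclusion.} Adding \eqref{st1} and \eqref{st2} and using Young's inequality, we find
\[
\frac{d\E}{dt}+\frac{c_0}2\|z\|_{s+1}^2\le C\big(\E+\e^2+\|R\|_{s-1}^2\big).
\]
Gronwall's lemma and \eqref{appest} give the bound \eqref{final} on the subinterval, with a constant $C_1$ independent of it. Take $\e_0$ so small that $C_1\eta^2\le\eta/2$. Then $\E$ cannot reach $\eta$, and $U_N$ remains in a compact subset of the domain of \eqref{gal}. So the subinterval is all of $[0,\tau]$.
\end{proof}

\section{Proof of Theorem \ref{MT}}

We keep the $H^m$ solution on $[0,\tau]$ fixed in Section 3, and we fix $\e\le\e_0$.

\emph{Existence and estimates.} By Proposition \ref{main}, $U_N$ is bounded in $L^\infty H^s$, and its component $y$ in $L^2H^{s+1}$. By \eqref{gal}, $\partial_tU_N$ is then bounded in $L^2H^{s-1}$, uniformly in $N$. Ascoli's theorem and interpolation give a subsequence converging in $C([0,\tau];H^r)$ for all $r<s$. In particular $U_N$ and $\nabla U_N$ converge uniformly. By \eqref{F1}, the limit $U^\e=(\sigma^\e,y^\e)$ solves \eqref{abs}, \eqref{IC}. It lies in the class \eqref{class} and inherits the bounds of Proposition \ref{main}. Now \eqref{rate1} and \eqref{rate2} follow from \eqref{final}, \eqref{appest} and $\|\e(\sigma_\ap-\sigma_\f)\|_s\le C\e$.

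\emph{Uniqueness.} Here constants may depend on $\e$. Let $U=(\sigma,y)$ and $U'=(\sigma',y')$ be solutions in the class \eqref{class} with the same data, and let $(\rho,z)=U-U'$. Both are bounded in $W^{1,\infty}(\T^d)$, and $\beta(t)=1+\|y'\|_{W^{2,\infty}}$ is integrable. The first summand of $G_\e$ has the form $B(y,\nabla y)\nabla\log(1+\e\sigma)$ with $B$ polynomial. Hence
\[
\rho_t+\dv(\rho u)=r_1,\qquad z_t-\theta\A z=z_\theta\A y'+B(y',\nabla y')\nabla\log\frac{1+\e\sigma}{1+\e\sigma'}+r_2,
\]
with $\|r_1\|_0+\|r_2\|_0\le C(\|\rho\|_0+\|z\|_1)$. Multiply by $(\rho,z)$ and integrate. After an integration by parts, the term with $B$ is at most $C\|\rho\|_0(\|z\|_1+\beta\|z\|_0)$. By \eqref{ga} with $r=0$ and Young's inequality,
\[
\frac d{dt}\big(\|\rho\|_0^2+\|z\|_0^2\big)\le C\beta\big(\|\rho\|_0^2+\|z\|_0^2\big).
\]
So $U=U'$.

\emph{The solution is classical.} Since $U^\e\in L^\infty H^s\cap H^1H^{s-1}$, interpolation shows that $U^\e$, $\nabla U^\e$ and $\nabla\psi^\e$ are H\"older continuous on $[0,\tau]\times\T^d$. By the equations, so are $\sigma^\e_t$ and $b=y^\e_t-T^\e\A y^\e$. We use the linear Schauder theorem \cite[Chapter VII]{LSU}: a uniformly parabolic second order system with H\"older continuous periodic coefficients and source has a periodic solution $w$ with $w(0)=0$ and with $w_t,\nabla^2w$ H\"older continuous. Apply it to $w_t-T^\e\A w=y^\e+tb$. By \eqref{ga} with $r=0$ we have $w=ty^\e$. Thus $y^\e_t$ and $\nabla^2y^\e$ are continuous for $t>0$.

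\emph{The limiting system.} Suppose that $W$ and $W'$ come from two $H^m$ solutions of \eqref{lim}, \eqref{limIC} on $[0,\tau]$. Then \eqref{rate1} holds for both, with the same $U^\e$. As $e^{-tL/\e}$ is an isometry, $|W-W'|_s\le C\eta$ for all small $\e$, and so $W=W'$. Together with Lemma \ref{exist}, this gives a unique maximal solution on an interval $[0,\tau^*)$. The preceding argument applies to every $\tau<\tau^*$, and the theorem is proved. \qed

\section{Appendix: Necessity of the two corrections}

Take $v_\I=0$, $T_\I=1$, $\psi_\I=0$ and $(\sigma^E_\I,u^E_\I,T^E_\I)=0$, and let $Qu_\I=w\in H^{s+1}$ be a gradient field. The $L^2$ energy estimates for the first two equations of \eqref{lim} give $v=0$ and $\nabla\phi=0$. The limiting system of \cite{CDM}, which lacks the square bracket in \eqref{lim}, has the solution $v=0$, $T=1$.

\begin{prop}\label{ex}
For these data and any $\tau\in(0,\tau^*)$, the following hold.
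\begin{enumerate}
\item[(i)] If $w=(\sin x_1,0,\dots,0)$, then $T^\e$ does not tend to $1$ in $L^\infty(0,\tau;L^2)$.
\item[(ii)] If the left side of \eqref{rate1} is $O(\e)$, then $w\in H^{s+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Theorem \ref{MT}, $T^\e$ tends to the temperature $T$ of \eqref{lim}. This is not identically $1$ on $[0,\tau]$, because
\[
T_t|_{t=0}=\tfrac12\Hh(1,w)=\tfrac16\sin^2x_1-\tfrac49\cos^2x_1 .
\]

(ii) At $t_\e=\pi\e/2$ we have $v+u_\f=\nabla\phi=0$. So the hypothesis bounds $\e^{-1}Qu^\e(t_\e)$ in $H^s$. Let $\Phi(\alpha)=(F+G_\e)(U^\e(\e\alpha))$. Duhamel's formula for \eqref{abs} gives
\[
\e^{-1}Qu^\e(t_\e)=\int_0^{\pi/2}\big(\sin\alpha\ Q\Phi_u+\cos\alpha\ \nabla\Delta^{-1}\Phi_\sigma\big)\,d\alpha .
\]
By \eqref{rate1} we have $U^\e(\e\alpha)\to(-\sin\alpha\dv w,\ w\cos\alpha,\ 1)$ in $X^s$ and $\e\sigma^\e(\e\alpha)\to0$ in $H^s$, uniformly in $\alpha\in[0,\pi/2]$. Hence, uniformly in $\alpha$ and in the norm of $H^{-1}$,
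\[
\Phi_\sigma\to\sin\alpha\cos\alpha\,\dv(w\dv w),\qquad \Phi_u\to\cos\alpha\,\big(\tfrac43\Delta w-w\big)-\cos^2\alpha\ w\cdot\nabla w .
\]
The integral therefore tends to
\[
\tfrac23\Delta w-\tfrac12w+\tfrac13Q(w\dv w-w\cdot\nabla w),
\]
and this limit must belong to $H^s$. Its last two terms do, since $w\in H^{s+1}$. Thus $\Delta w\in H^s$.
\end{proof}

The proof of (ii) uses only that the profiles are continuous at $t=0$ and have $v=\nabla\phi=0$. It therefore applies to the profiles of \cite{CDM} as well.

\end{document}
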